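# Vertical regularity implies horizontal regularity in elastic wave geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ilmavirta, Kirkkopelto and Kykkänen proved that a $C^k$ stiffness tensor field has a $C^k$ qP Finsler metric if the qP branch of the slowness surface never meets the other branches. We remove the separation hypothesis in every dimension. If finitely many fibre derivatives of the metric are locally bounded, then the metric is automatically $C^k$ and strongly convex, even where branches touch. For smooth fields this gives a necessary and sufficient condition for the metric to be a smooth Finsler metric. We also determine exactly when the metric is $C^1$, $C^{1,1}$, $C^2$ or analytic as a function of the tensor and the velocity. Finally, we disprove and correct a conjecture of the same authors on repeated factors of slowness polynomials.

## 1. Introduction

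### Setting

Let $n\ge2$ and $\mathbb R^n_*=\mathbb R^n\setminus\{0\}$. A stiffness tensor is a quadratic form $c[S]=c_{ijkl}S_{ij}S_{kl}$ on real symmetric $n\times n$ matrices. Let $\mathcal E$ be the cone of positive definite stiffness tensors. The Christoffel matrix is the symmetric matrix defined by
$$q^T\Gamma_c(p)q=c[p\odot q],\qquad p\odot q=\tfrac12(pq^T+qp^T).$$
Let $\lambda(c,p)$ be its largest eigenvalue and $E(c,p)$ the corresponding eigenspace. The tensor $c$ is **separate** if $\dim E(c,p)=1$ for all $p\ne0$.

For every $c\in\mathcal E$, the function $\sqrt{\lambda(c,\cdot)}$ is a norm. The qP metric $F(c,\cdot)$ is its dual norm:
$$L(c,v):=F(c,v)^2=\max_p\,\bigl(2p\cdot v-\lambda(c,p)\bigr).\tag{1}$$
For separate tensors this is the Legendre transform used in [1].

Let $M\subset\mathbb R^n$ be a smooth domain, with or without boundary. For a field $c:M\to\mathcal E$ we write $F(x,v)=F(c(x),v)$, and likewise for $L$ and $\lambda$. As in [1], $F$ is a *Finsler function* if every $F(x,\cdot)$ is smooth on $\mathbb R^n_*$ and strongly convex, meaning that $\partial_v^2L>0$.

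### Previous results

De Hoop, Ilmavirta, Lassas and Saksala [2] showed that smooth separate fields give smooth Finsler metrics. The best general result I know is the following.

> **Theorem** (Ilmavirta–Kirkkopelto–Kykkänen [1, Theorem 1]). If $c\in C^k(M)$ and every $c(x)$ is separate, then $F$ is $C^k$ along $M$ and smooth on the fibres.

The same paper gives a polynomial test for separation when $n=2$ and proves separation near isotropic tensors.

Later work concerns the plane. Cocan, de Hoop, Ilmavirta, Kirkkopelto and Kykkänen [3] classify the singularities of planar slowness surfaces and study diagonalization near nodes. Ilmavirta, Saksala and Schlüter [4] prove a smooth correspondence between tensors and metrics for planar elliptic media with disjoint branches. Without separation, general perturbation theory guarantees only Lipschitz regularity of $\lambda$; see the survey [5].

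### New results

Say that a function $u$ on $M\times\mathbb R^n_*$ **has property $(V_N)$** if every $u(x,\cdot)$ is $C^N$ and its fibre derivatives of order at most $N$ are bounded on compact subsets of $M\times\mathbb R^n_*$. Property $(V_\infty)$ means $(V_N)$ for all $N$. These conditions involve no derivatives in $x$.

**Theorem A.** *Let $k\ge1$ and $c\in C^k(M;\mathcal E)$. No separation is assumed.*

1. *If $F$ has $(V_N)$ with $N=n(n-1)k^2+1$, then $F\in C^k(M\times\mathbb R^n_*)$ and every $F(x,\cdot)$ is strongly convex.*
2. *$F$ has $(V_\infty)$ if and only if it is a Finsler function of class $C^k(M\times\mathbb R^n_*)$ and $\partial_x^\alpha\partial_v^\beta F$ is continuous for all $|\alpha|\le k-1$ and all $\beta$.*
3. *If $c$ is smooth, then $F$ is a smooth Finsler metric if and only if it has $(V_\infty)$. For open $M$ the same holds with "real analytic" in place of "smooth".*

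Separation implies $(V_\infty)$, and the converse is false. Section 6 shows this, and also shows three ways in which the theorem is sharp:

- Positive definiteness of $c$ cannot be weakened to positivity of $\Gamma_c$.
- For $n=2$ and $k=1$, the value $N=3$ is optimal. I do not claim that $N$ is optimal in the other cases.
- In part 2, $k-1$ cannot be replaced by $k$.

The second theorem makes no regularity assumption on the fibres. Call $c$ **transversal** if, for every $p\ne0$, the restrictions of the quadratic forms $\partial_{p_j}\Gamma_c(p)$ to $E(c,p)$ span all quadratic forms on $E(c,p)$. Separate tensors are transversal, by Euler's identity.

**Theorem B.** *The function $L$ is locally Lipschitz and locally semiconcave on $\mathcal E\times\mathbb R^n$. The derivative $\partial_vL$ exists everywhere, and is locally Lipschitz in $v$ and locally $\frac12$-Hölder in $c$. For $c_0\in\mathcal E$ and $Z=\{c_0\}\times\mathbb R^n_*$ the following hold.*

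1. *$c_0$ is separate $\iff$ $L$ is $C^2$ near $Z$ $\iff$ $L$ is analytic near $Z$.*
2. *$c_0$ is transversal $\iff$ $L$ is differentiable at every point of $Z$ $\iff$ $L$ is locally $C^{1,1}$ near $Z$.*
3. *The transversal tensors form an open set of full measure in $\mathcal E$. For $n=2$ they are all separate. For every $n\ge3$, the transversal non-separate tensors form a nonempty open set.*

Part 1 contains the theorem of [1], including all mixed derivatives. By part 3, the hypothesis of that theorem fails on an open set of materials when $n\ge3$. By part 2, a $C^1$ or $C^{1,1}$ field with values in a fixed open dense set of materials still has a $C^1$ or $C^{1,1}$ metric, respectively.

Transversality is known in eigenvalue optimization as constraint nondegeneracy [6]. The Lipschitz estimate behind part 2 is of the type proved by Sun [7] for semidefinite programs; we give a short direct proof.

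Finally, [1, §1.2] conjectures that for $n=3$ the slowness polynomial of a positive definite tensor contains a square only if the tensor is isotropic.

**Proposition C.** *Let $n=3$ and $c\in\mathcal E$. Then $\det(\Gamma_c(p)-I)$ has a repeated factor if and only if*
$$c[S]=\mu\bigl(2|S|^2-(\operatorname{tr}S)^2\bigr)+(\operatorname{tr}AS)^2$$
*for some $\mu>0$ and some symmetric matrix $A$, where $|S|^2=\operatorname{tr}S^2$. In particular, the conjecture is false.*

Media with ellipsoidal slowness sheets have been studied before [8, 9]. The point of Proposition C is that this list is complete.

## 2. Preliminaries

We use the following standard facts.

- **Rellich's theorem** [5]. The eigenvalues of a real symmetric matrix depending analytically on $t\in\mathbb R$ can be labelled so that they are analytic on $\mathbb R$. Hence the largest one agrees with an analytic function on a one-sided neighbourhood of any point.
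- **Danskin's theorem** [10]. The directional derivative of the maximum of a compact $C^1$ family of functions is the largest directional derivative among the maximizers.
- **Interpolation.** On a closed ball, for $0\le m\le N$,
$$\|f\|_{C^m}\le C\|f\|_{C^0}^{1-m/N}\|f\|_{C^N}^{m/N}.\tag{2}$$

### 2.1 Duality

Let $\mathcal D$ be the set of positive semidefinite matrices of trace one. Let $\operatorname{Sym}E$ be the space of symmetric matrices with range in $E$. For symmetric $Q$, define the symmetric matrix $G_c(Q)$ by
$$p^TG_c(Q)p=\operatorname{tr}(Q\Gamma_c(p)).$$
Locally uniformly in $c\in\mathcal E$, there is $\kappa>0$ with $G_c(Q)\ge\kappa I$ for all $Q\in\mathcal D$. We have
$$\lambda(c,p)=\max_{Q\in\mathcal D}p^TG_c(Q)p,\tag{3}$$
and the set of maximizers is $\mathcal D\cap\operatorname{Sym}E(c,p)$.

Thus $\lambda(c,p)-\kappa|p|^2$ is convex in $p$. The maximizer $p(c,v)$ in (1) is therefore unique and continuous, and $\partial_vL=2p(c,v)$. By Danskin's theorem, the subdifferential of $\frac12\lambda(c,\cdot)$ at $p$ is the compact convex set
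$$K(c,p)=\{G_c(Q)p:\ Q\in\mathcal D\cap\operatorname{Sym}E(c,p)\}.$$
Hence $p=p(c,v)$ if and only if $v\in K(c,p)$. In that case, call $Q\in\mathcal D\cap\operatorname{Sym}E(c,p)$ a *multiplier* for $(c,v)$ if $G_c(Q)p=v$. Then
$$L(c,v)=\min_{Q\in\mathcal D}v^TG_c(Q)^{-1}v,\tag{4}$$
and every multiplier attains the minimum. Indeed, (1) and (3) give $L\le v^TG_c(Q)^{-1}v$ for all $Q\in\mathcal D$, and for a multiplier both sides equal $p\cdot v$.

**Lemma 1.** *If $L(c,\cdot)\in C^2(\mathbb R^n_*)$, then every $K(c,p)$ is a single point, and $\partial_v^2L>0$ on $\mathbb R^n_*$.*

*Proof.* We suppress $c$. Fix $p,\xi\ne0$, and let $v_0$ maximize $\xi\cdot v$ on $K(p)$. Then $v_0\neq0$, since $p\cdot v_0=\lambda(p)$. By the theorems of Danskin and Rellich, there is $C>0$ with
$$\lambda(p+t\xi)\le\lambda(p)+2t\,\xi\cdot v_0+Ct^2$$
for small $t\ge0$. For small $w$ with $\xi\cdot w\ge0$, test (1) with $p+t\xi$, where $t=\xi\cdot w/C$. This gives
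$$L(v_0+w)\ge L(v_0)+2p\cdot w+(\xi\cdot w)^2/C.$$
Therefore $w^T\partial_v^2L(v_0)w>0$ whenever $\xi\cdot w\ne0$.

If $K(p)$ is not a point, choose $\xi$ and $v_1\in K(p)$ with $\xi\cdot v_1<\xi\cdot v_0$. On $K(p)$ the function $L(v)=2p\cdot v-\lambda(p)$ is affine. So its second derivative at $v_0$ in the direction $v_1-v_0$ vanishes, a contradiction.

Thus $K(p)=\{v_0\}$. Since $\xi$ is now arbitrary, $\partial_v^2L(v_0)>0$. Every nonzero $v$ belongs to some $K(p)$ with $p\ne0$. ∎

### 2.2 Fibre derivatives

The variable $x$ is only a parameter. We may therefore flatten the boundary of $M$ without transforming $c$, $p$ or $v$, and assume that $x$ ranges over a relatively open subset of $\{x_n\ge0\}$. For small $h>0$ put
$$D_h^\alpha u(x)=h^{-|\alpha|}\sum_{\nu\le\alpha}(-1)^{|\alpha-\nu|}\binom\alpha\nu u(x+h\nu).$$
All the points $x+h\nu$ lie in the half-space. Continuity of derivatives is always meant up to the boundary.

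**Lemma 2.** *Let $u(x,v)$ be continuous and have $(V_N)$.*

*(a) The derivatives $\partial_v^\beta u$ with $|\beta|<N$ are jointly continuous.*

*(b) Suppose also that $\partial_x^\alpha u$ is continuous for $|\alpha|\le k$. Then $\partial_x^\alpha\partial_v^\beta u$ is continuous whenever $|\alpha|\le k-1$ and $(|\alpha|+1)|\beta|<N$. In particular, $u\in C^k$ if $N>k^2$.*

*Proof.* For (a), apply (2) to $u(x,\cdot)-u(x',\cdot)$.

For (b), let $1\le j=|\alpha|\le k-1$ and $m=|\beta|$. On a ball in the fibre, $D_h^\alpha u-D_{h/2}^\alpha u$ is $O(h)$ in $C^0$ and $O(h^{-j})$ in $C^N$, locally uniformly in $x$. By (2) it is $O(h^{1-(j+1)m/N})$ in $C^m$. So the continuous functions $\partial_v^\beta D_h^\alpha u$ converge locally uniformly along $h=2^{-i}$. Their limit is the distributional derivative $\partial_x^\alpha\partial_v^\beta u$. The same holds for all smaller multi-indices, so these derivatives are classical.

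Finally, if $m\ge1$ and $j+m\le k$, then $(j+1)m\le k^2$. ∎

**Lemma 3.** *Let $c$ be a continuous field and $N\ge3$. Then $F$ has $(V_N)$ if and only if $\lambda$ does. In that case, for $k\geq1$, $\lambda\in C^k$ implies $F\in C^k$.*

*Proof.* On $M\times\mathbb R^n_*$ we may replace $F$ by $L$. Suppose one of $L$ and $\lambda$ has $(V_N)$. Its fibre Hessian is jointly continuous by Lemma 2(a), and positive definite by Lemma 1 or by (3). The maps $\frac12\partial_vL$ and $\frac12\partial_p\lambda$ are then mutually inverse homogeneous $C^{N-1}$ diffeomorphisms of $\mathbb R^n_*$. The formulas for the derivatives of an inverse map transfer the locally uniform bounds.

If $\lambda\in C^k$, Danskin's theorem gives
$$dL=2p\cdot dv-\partial_x\lambda(x,p)\cdot dx,\qquad p=p(x,v).$$
The map $p(x,v)$ is continuous. For $k\ge2$ it is $C^{k-1}$, by the implicit function theorem applied to $\partial_p\lambda=2v$. Hence $L\in C^k$. ∎

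Lemma 3 and implicit differentiation give a practical test. Property $(V_\infty)$ holds if, for every $p\neq0$, $\lambda(x,p)$ is a simple root in $\tau$ of some polynomial $f_x(p,\tau)$ of bounded degree whose coefficients are continuous in $x$. Separation is the special case $f_x=\det(\tau I-\Gamma_{c(x)}(p))$.

## 3. Three key lemmas

The first two lemmas show that a sufficiently smooth qP branch touches the other branches only to bounded order. This is where positive definiteness of $c$ is needed. Finding longitudinal waves as extrema of $c[aa^T]$ is a classical idea; see [11].

**Lemma 4.** *For every $c\in\mathcal E$ there is $p_*\ne0$ such that $\lambda(c,p_*)$ is simple.*

*Proof.* Let $p_*$ maximize $c[aa^T]$ over unit vectors $a$, with maximum $\Lambda$. Let $q\ne\pm p_*$ be a unit vector. Put $a=(p_*+q)/2$ and $b=(p_*-q)/2$. Then
$$a,b\neq0,\qquad |a|^2+|b|^2=1,\qquad p_*\odot q=aa^T-bb^T.$$
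The norm $\sqrt{c[\cdot]}$ is Euclidean, and $aa^T$ is not a positive multiple of $-bb^T$. The triangle inequality is therefore strict:
$$\sqrt{c[p_*\odot q]}<\sqrt{c[aa^T]}+\sqrt{c[bb^T]}\le\sqrt\Lambda.$$
So $\pm p_*$ are the only unit maximizers of $q^T\Gamma_c(p_*)q$. ∎

Put $D=n(n-1)$. With $\lambda=\lambda_1\ge\dots\ge\lambda_n$ the eigenvalues of $\Gamma_c(p)$, define
$$g(c,p)=\partial_\tau\det(\tau I-\Gamma_c(p))\big|_{\tau=\lambda(c,p)}=\prod_{j=2}^n(\lambda-\lambda_j).$$

**Lemma 5.** *Let $c\in\mathcal E$ and $\lambda(c,\cdot)\in C^D(\mathbb R^n_*)$. For every $p_0\ne0$ there are $\xi\in\mathbb R^n$ and $0\le d\le D$ with $(\xi\cdot\partial_p)^dg(c,p_0)\ne0$.*

*Proof.* If $p_0$ is parallel to $p_*$, take $d=0$. Otherwise let $\xi=p_*-p_0$, so that the line $p_0+t\xi$ misses the origin. Let $\mu_1(t),\dots,\mu_n(t)$ be the analytic eigenvalues along this line.

Suppose exactly $s$ pairs $i<j$ satisfy $\mu_i\not\equiv\mu_j$. Let $\Pi$ be the product of $(\mu_i-\mu_j)^2$ over these pairs. It equals the $s$-th elementary symmetric function of all the quantities $(\mu_i-\mu_j)^2$, $i<j$. Hence it is a symmetric polynomial of degree $2s\le D$ in the eigenvalues, and so a nonzero polynomial of degree at most $2D$ in $t$. Consequently:

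$(*)$ At any point, the vanishing orders of the nonzero functions $\mu_i-\mu_j$, $i<j$, sum to at most $D$.

At any $t_0$, the function $\lambda(c,p_0+t\xi)$ equals some $\mu_i$ just to the left and some $\mu_j$ just to the right. Since it is $C^D$, the difference $\mu_i-\mu_j$ vanishes to order at least $D+1$. By $(*)$, $\mu_i\equiv\mu_j$.

So $\lambda$ equals a single branch, say $\mu_1$, on the whole line. This branch is simple at $t=1$, so no other branch is identical to it. By $(*)$, the function $g=\prod_{j\ge2}(\mu_1-\mu_j)$ vanishes to order at most $D$ at $t=0$. ∎

The third lemma is a uniform version of the familiar fact that an algebraic function cannot grow like a logarithm.

**Lemma 6.** *Let $\phi:(0,\delta]\to\mathbb R$ be continuous and satisfy $R(h,\phi(h))=0$, where $R$ is a nonzero real polynomial of degree at most $m$. Suppose $|\phi(h)-\phi(h')|\le\varepsilon$ whenever $h\le h'\le2h$. Then the oscillation of $\phi$ on $(0,\delta]$ is at most $C_m\varepsilon$, where $C_m$ depends only on $m$.*

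*Proof.* Write $R(h,y)=\sum_{j=0}^ma_j(y)h^j$. The nonzero $a_j$ have at most $m'=m(m+1)$ complex roots in total.

Let $I$ be a compact interval of positive length in the range of $\phi$. Divide it into $m'+1$ equal parts. The interior of one part contains the real part of no root. Let $J$ be the closed middle third of that part, and fix $y_0\in J$. Every root is at distance at least $|J|$ from $J$. Hence every nonzero $a_j$ satisfies
$$2^{-m}\le|a_j(y)/a_j(y_0)|\le2^m\qquad(y\in J).$$

Suppose $\phi(h)\in J$. In the vanishing sum $R(h,\phi(h))$, the term of largest modulus is at most $m$ times the modulus of another term. So for some $i\ne j$ with $a_i,a_j\not\equiv0$,
$$\Bigl|(i-j)\log h-\log|a_j(y_0)/a_i(y_0)|\Bigr|\le\log(m4^m).$$
Thus the set $\{\log h:\phi(h)\in J\}$ has measure bounded in terms of $m$.

By continuity, some interval $[h_1,h_2]$ is mapped by $\phi$ onto $J$. Then $h_2/h_1$ is bounded in terms of $m$. So $[h_1,h_2]$ is covered by boundedly many intervals $[h,2h]$, and $|J|\le C_m'\varepsilon$. Since $|I|=3(m'+1)|J|$, the lemma follows. ∎

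## 4. Proof of Theorem A

### Part 1

Here $N=Dk^2+1\ge3$. Lemma 1 gives strong convexity, and Lemma 3 shows that $\lambda$ has $(V_N)$. By Lemmas 2 and 3, it remains to prove that $\partial_x^\alpha\lambda$ is continuous for $|\alpha|\le k$. The hypotheses for $k$ imply those for smaller $k$, so it suffices to treat $|\alpha|=k$.

Fix $(x_0,p_0)$ with $p_0\ne0$. Below, $(x,p)$ ranges over a small fixed neighbourhood of $(x_0,p_0)$. All constants and all $o(\cdot)$ terms are uniform in $(x,p)$.

**Step 1: nearby covectors with a spectral gap.** Apply Lemma 5 to $c(x_0)$ and $p_0$ to obtain $\xi$ and $d\le D<N$. By Lemma 2(a), $(\xi\cdot\partial_p)^dg$ is jointly continuous. Its modulus is therefore at least some $a_0>0$ near $(x_0,p_0)$.

It follows that every interval of small length $\rho$ near $0$ contains a point $t$ with $|g(x,p+t\xi)|\ge a_1\rho^D$. This is clear if $d=0$. If $d\geq1$, it holds because the $d$-th difference with step $\rho/d$ has modulus at least $a_0(\rho/d)^d$.

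Choose such points $t_i\in[2i\rho,(2i+1)\rho]$ for $i=1,\dots,N$, and put $p^{(i)}=p+t_i\xi$. The eigenvalues are bounded, so
$$\lambda(x,p^{(i)})-\lambda_2(x,p^{(i)})\ge\gamma:=a_2\rho^D.\tag{5}$$

The Lagrange weights $w_i=\prod_{j\ne i}t_j/(t_j-t_i)$ satisfy $|w_i|\le(2N+1)^{N-1}$. They reproduce the value at $0$ of every polynomial of degree less than $N$. Taylor's formula in $t$ and property $(V_N)$ therefore give
$$\Bigl|\lambda(y,p)-\sum_{i=1}^Nw_i\lambda(y,p^{(i)})\Bigr|\le C\rho^N\tag{6}$$
for all $y$ near $x_0$.

**Step 2: polynomial approximation in the base.** Let $P_x$ be the Taylor polynomial of $c$ at $x$ of degree $k$. Put
$$\Lambda_x(y,p')=\lambda(P_x(y),p').$$
Let $B_r(x)$ be the ball of radius $r$ about $x$ in the half-space. The largest eigenvalue is a Lipschitz function of a symmetric matrix, and $c\in C^k$. Hence, uniformly for bounded $p'$,
$$\sup_{y\in B_r(x)}|\lambda(y,p')-\Lambda_x(y,p')|=o(r^k).\tag{7}$$

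Since $N>Dk^2$, we can choose $\theta$ with
$$\frac kN<\theta<\frac1{Dk}.$$
Use Step 1 with $\rho=r^\theta$. Then $r/\gamma\to0$ as $r\to0$.

For a small constant $a_3>0$ and complex $y$ with $|y-x|\le a_3\gamma$, we have
$$\|\Gamma_{P_x(y)}(p^{(i)})-\Gamma_{c(x)}(p^{(i)})\|\le\gamma/4.$$
By (5), the resolvent of $\Gamma_{c(x)}(p^{(i)})$ has norm at most $2/\gamma$ on the circle of radius $\gamma/2$ about $\lambda(x,p^{(i)})$. So this circle encloses exactly one eigenvalue of $\Gamma_{P_x(y)}(p^{(i)})$. That eigenvalue is holomorphic in $y$, and equals $\Lambda_x(y,p^{(i)})$ for real $y$. By Cauchy's estimates, its Taylor polynomial $T_i$ of degree $k$ at $x$ satisfies
$$\sup_{B_r(x)}|\Lambda_x(\cdot,p^{(i)})-T_i|\le C\gamma(r/\gamma)^{k+1}\le C'r^{k+1-\theta Dk}=o(r^k).$$

Also $\rho^N=r^{\theta N}=o(r^k)$. Put $T=\sum_iw_iT_i$, a polynomial of degree at most $k$ that depends on $x$, $p$ and $r$. Combining the last estimate with (6) and (7) gives
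$$\sup_{B_r(x)}|\Lambda_x(\cdot,p)-T|\le\eta(r)r^k.\tag{8}$$
Here $\eta$ is nondecreasing, independent of $(x,p)$, and tends to $0$ as $r\to0$.

**Step 3: convergence of the difference quotients.** Estimate (8) alone does not give $C^k$ regularity, because the leading coefficients of $T$ could drift as $r\to0$. Lemma 6 rules this out. Put
$$\phi(h)=D_h^\alpha[\Lambda_x(\cdot,p)](x).$$
Since $|\alpha|=k$, the quotient $D_h^\alpha T$ does not depend on $h$. Applying (8) with $r=2kh$ gives
$$|\phi(h)-\phi(h')|\le C\eta(2kh)\qquad(h\le h'\le2h).$$

The number $h^k\phi(h)$ is a sum of one eigenvalue from each of the matrices
$$(-1)^{|\alpha-\nu|}\tbinom\alpha\nu\,\Gamma_{P_x(x+h\nu)}(p),\qquad\nu\le\alpha.$$
It is therefore an eigenvalue of their Kronecker sum $H(h)$. This matrix has size at most $n^{2^k}$, and its entries are polynomials of degree at most $k$ in $h$. So $R(h,\phi(h))=0$ for
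$$R(h,z)=\det\bigl(h^kzI-H(h)\bigr).$$
This is a nonzero polynomial whose degree is bounded in terms of $n$ and $k$.

By Lemma 6, the oscillation of $\phi$ on $(0,\delta]$ is at most $C\eta(2k\delta)$. By (7), $D_h^\alpha\lambda(x,p)=\phi(h)+o(1)$. Hence the continuous functions $D_h^\alpha\lambda$ converge uniformly near $(x_0,p_0)$ as $h\to0$. Their limit is continuous and equals the distributional derivative $\partial_x^\alpha\lambda$.

Thus $\lambda\in C^k$ by Lemma 2, and $F\in C^k$ by Lemma 3.

### Parts 2 and 3

If $F$ has $(V_\infty)$, part 1 and Lemma 2 give all the assertions of part 2. The converse follows by taking $\alpha=0$. The smooth case of part 3 follows by applying part 2 for every $k$.

If $c$ is analytic and $(V_\infty)$ holds, then $\lambda$ is a smooth solution of the analytic equation $\det(\lambda I-\Gamma)=0$. A smooth function satisfying a nontrivial real analytic equation is analytic [12, Ch. VI, Prop. 3.11]. The analytic implicit function theorem, applied to $\partial_p\lambda=2v$, then shows that $F$ is analytic. ∎

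## 5. Proof of Theorem B

This section uses only that $\Gamma_c(p)>0$ for $p\ne0$.

**Unconditional regularity.** By (4), $L$ is a minimum of functions with locally uniformly bounded $C^2$ norms. So it is locally Lipschitz and locally semiconcave.

Put $\Phi(c,v;p,Q)=2p\cdot v-p^TG_c(Q)p$. Let $p=p(c,v)$ and $p'=p(c',v')$, with multipliers $Q$ and $Q'$. Then
$$\Phi(c,v;p',Q)+\kappa|p-p'|^2\le\Phi(c,v;p,Q)\le\Phi(c,v;p,Q').$$
Add the same inequality with primed and unprimed variables exchanged. Since $\Phi$ is linear in $(c,v)$, we obtain locally
$$2\kappa|p-p'|^2\le2|v-v'|\,|p-p'|+C|c-c'|\bigl(|p-p'|+|Q-Q'|\bigr).\tag{9}$$
As $\mathcal D$ is bounded, $|p-p'|\le C(|v-v'|+|c-c'|^{1/2})$. This proves the claim about $\partial_vL=2p$.

**Part 2.** We have $\operatorname{tr}\bigl(Q\,\partial_{p_j}\Gamma_c(p)\bigr)=2(G_c(Q)p)_j$. So $c$ is transversal if and only if, for all $p\ne0$, the map
$$\operatorname{Sym}E(c,p)\ni Q\longmapsto G_c(Q)p\tag{10}$$
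is injective.

Let $c_0$ be transversal, and fix $v_0\ne0$. Put $p_0=p(c_0,v_0)$ and $m=\dim E(c_0,p_0)$. Near $(c_0,p_0)$, the spectral subspace $\widetilde E(c,p)$ of the $m$ largest eigenvalues depends smoothly on $(c,p)$ and contains $E(c,p)$. The map $Q\mapsto G_c(Q)p$ remains injective on $\operatorname{Sym}\widetilde E(c,p)$, so it has a smooth left inverse $J(c,p)$. By compactness of the unit sphere, this also shows that transversality is an open condition.

For $(c,v)$ near $(c_0,v_0)$, the multiplier is thus unique and equals $J(c,p(c,v))v$. With $\delta=|c-c'|+|v-v'|$, we get
$$|Q-Q'|\le C(\delta+|p-p'|).$$
Now (9) gives $|p-p'|\le C\delta$. So both $p$ and $Q$ are locally Lipschitz in $(c,v)$.

Wherever $L$ is differentiable, (4) forces
$$dL=2p\cdot dv-\operatorname{tr}\bigl(Q\,\Gamma_{dc}(p)\bigr).$$
The gradient of the Lipschitz function $L$ thus agrees almost everywhere with a Lipschitz function. Hence $L$ is $C^{1,1}$ near $(c_0,v_0)$.

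Conversely, suppose that for $c_0$ and some $p\ne0$ the kernel of (10) contains $Y\ne0$. Then $\lambda\operatorname{tr}Y=p^TG_{c_0}(Y)p=0$, so $\operatorname{tr}Y=0$. Let $Q_0$ be the orthogonal projection onto $E(c_0,p)$ divided by its trace. For small $\varepsilon>0$, both $Q_\pm=Q_0\pm\varepsilon Y$ are multipliers for $v=G_{c_0}(Q_0)p\ne0$.

The linear map $b\mapsto\Gamma_b(p)$ from stiffness tensors to symmetric matrices is onto, because $q\mapsto p\odot q$ is injective. Choose $b$ with $\Gamma_b(p)=Y$. The two smooth functions
$$s\mapsto v^TG_{c_0+sb}(Q_\pm)^{-1}v$$
touch $L(c_0+sb,v)$ from above at $s=0$. Their slopes differ by $2\varepsilon|Y|^2\neq0$. So $L$ is not differentiable at $(c_0,v)$, even along the affine field $c_0+x_1b$.

**Part 1.** If $c_0$ is separate, then $\lambda$ is analytic near $Z$ and $\partial_p^2\lambda\ge2\kappa I$. The implicit function theorem shows that $p(c,v)$ and $L$ are analytic near $Z$.

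Conversely, let $L$ be $C^2$ near $Z$. By part 2, the map (10) is injective for $c_0$. By Lemma 1, it sends $\mathcal D\cap\operatorname{Sym}E(c_0,p)$ to a single point. Hence $\dim E(c_0,p)=1$.

**Part 3.** Let $W_m$ be the set of symmetric matrices whose largest eigenvalue equals $1$ and has multiplicity $m$. It is a submanifold, and its normal space at a matrix with top eigenspace $E$ is $\operatorname{Sym}E$. By homogeneity, $c$ is transversal exactly when $\Gamma_c$, as a map on $\mathbb R^n_*$, is transversal to every $W_m$.

We have just seen that $(c,p)\mapsto\Gamma_c(p)$ is a submersion for $p\ne0$. By the parametric transversality theorem, almost every $c$ is transversal. Openness was proved above.

If $n=2$ and $\dim E=2$, then $\dim\operatorname{Sym}E=3>n$, so (10) is not injective.

For $n\ge3$, consider the positive definite tensor
$$c[S]=|S|^2+4S_{12}^2+4S_{13}^2+S_{12}(S_{22}+S_{33}).$$
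Then $\Gamma_c(e_1)=\operatorname{diag}(1,\frac32,\frac32,\frac12,\dots,\frac12)$. For $q=se_2+te_3$, the derivatives of $c[p\odot q]$ in $p_1,p_2,p_3$ at $p=e_1$ are
$$3(s^2+t^2),\qquad s^2/2,\qquad st/2.$$
These span the quadratic forms in $(s,t)$. So $\Gamma_c$ meets $W_2$ transversally at a multiple of $e_1$.

Transversal intersections persist under perturbation. Hence all nearby tensors are non-separate, and almost all of them are transversal. The same persistence shows that the set of transversal non-separate tensors is open. ∎

## 6. Examples and sharpness

**Example 1: $(V_\infty)$ is strictly weaker than separation.** Consider positive definite transversely isotropic tensors on $\mathbb R^3$, with axis $e_3$, whose Voigt constants satisfy
$$c_{44}>c_{33},\qquad c_{11}\ne c_{44},\qquad c_{13}\ne-c_{44}.$$
This is an open subset of the transversely isotropic class. It contains $(c_{11},c_{33},c_{44},c_{66},c_{13})=(3,1,2,1,0)$.

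With $s^2=p_1^2+p_2^2$, the eigenvalues of $\Gamma$ are $c_{66}s^2+c_{44}p_3^2$ and those of
$$\begin{pmatrix}c_{11}s^2+c_{44}p_3^2&(c_{13}+c_{44})sp_3\\(c_{13}+c_{44})sp_3&c_{44}s^2+c_{33}p_3^2\end{pmatrix}.$$
Positive definiteness gives $c_{11}>c_{66}$, so $\lambda$ is the larger eigenvalue of this block. The block is never scalar for $p\ne0$, and its characteristic polynomial is polynomial in $p$. By the test after Lemma 3, every continuous field of such tensors has $(V_\infty)$. None of these tensors is separate, since $\Gamma(e_3)=\operatorname{diag}(c_{44},c_{44},c_{33})$.

In the remaining examples $x$ is close to $0$.

**Example 2: positive definiteness is needed.** The isotropic field with shear modulus $1$ and first Lamé parameter $x_1-1$ has $\Gamma=|p|^2I+x_1pp^T>0$. Its metric is given by
$$L=\frac{|v|^2}{1+\max(x_1,0)}.$$
This has $(V_\infty)$ but is not $C^1$.

For the next two examples let $n=2$ and $c_*[S]=(S_{11}-S_{22})^2+4S_{12}^2$, so that $\Gamma_{c_*}=|p|^2I$.

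**Example 3: $(V_2)$ does not suffice, even with analytic fibres.** The field $c_*[S]+S_{11}^2+4x_1S_{12}S_{22}$ is positive definite, and
$$\Gamma=|p|^2I+\begin{pmatrix}p_1^2&x_1p_2^2\\x_1p_2^2&2x_1p_1p_2\end{pmatrix}.$$
It is separate for $x_1\ne0$, and $\lambda=|p|^2+p_1^2$ for $x_1=0$. So every $F(x,\cdot)$ is analytic and strongly convex, and $(V_2)$ holds by Theorem B.

If $L$ were $C^1$, then $\lambda=\max_v(2p\cdot v-L)$ would be $C^1$ by Danskin's theorem. But $\lambda(x,e_2)=1+|x_1|$.

**Example 4: the range of mixed derivatives in Theorem A(2) is optimal.** Write $s=x_1$ and $s_j=2^{-j}$. Let $\psi\in C_c^\infty(\mathbb R)$ equal $t^k/k!$ near $0$, and put
$$\delta(s)=\sum_j\sqrt{s_j}\,\varepsilon_j^k\,\psi\bigl((s-s_j)/\varepsilon_j\bigr).$$
Choose $\varepsilon_j>0$ so small that the supports are disjoint and $|\delta(s)|\le e^{-1/|s|}$. Then $\delta\in C^k$. Consider the positive definite $C^k$ field
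$$c[S]=c_*[S]+(S_{11}+sS_{22})^2+\delta(s)S_{22}^2.$$

At $s=0$, $\lambda$ is simple away from the directions $\pm e_2$. For $p=(t,1)$ with $|t|\leq1$ and $s\neq0$, put $m=t^2+s^2$. Then
$$\lambda=1+t^2+\tfrac12\bigl(m+\delta+m\sqrt{1+z}\bigr),\qquad z=\frac{\delta\,(2m+\delta-4t^2)}{m^2}.$$
Since $m\ge s^2$, the function $z$ and all its $t$-derivatives tend to zero uniformly as $s\to0$. So $(V_\infty)$ holds, and $F\in C^k$ by Theorem A.

At $s_j$ the derivatives of $\delta$ of order less than $k$ vanish, and $\delta^{(k)}(s_j)=\sqrt{s_j}$. Hence, at $s=s_j$,
$$\partial_s^k\lambda=\partial_s^k(s^2)+\sqrt{s_j}\,\frac{s_j^2}{t^2+s_j^2}.$$
At $t=s=s_j$ this gives $\partial_t\partial_s^k\lambda=-\frac12s_j^{-1/2}$, which is unbounded. So $\partial_p\lambda\notin C^k$. By the inverse function theorem, $\partial_vL\notin C^k$ either.

## 7. Proof of Proposition C

For a tensor of the stated form, $\Gamma_c(p)=\mu|p|^2I+(Ap)(Ap)^T$. Hence
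$$\det(\Gamma_c(p)-I)=(\mu|p|^2-1)^2\,(\mu|p|^2+|Ap|^2-1).$$
For $\mu=1$ and $A=I$ we have $c[S]=2|S|^2$. So $\mu=1$ and $A=\operatorname{diag}(1,1,1+\varepsilon)$ give a positive definite tensor for small $\varepsilon\ne0$. It is anisotropic, since its qP sheet is not a sphere. This disproves the conjecture.

Conversely, suppose the slowness polynomial has a repeated factor. For generic $p$, the polynomial $s\mapsto\prod_i(s^2\lambda_i(p)-1)$ then has a multiple root. So the discriminant of the cubic $\det(\tau I-\Gamma_c(p))$ vanishes identically.

The repeated root of a cubic over $\mathbb R(p)$ is unique and lies in $\mathbb R(p)$. Our cubic is monic over $\mathbb R[p]$, so this root is a polynomial $m(p)$. By homogeneity it is a quadratic form.

The symmetric matrix $\Gamma_c-mI$ has rank at most one. By unique factorization,
$$\Gamma_c(p)-m(p)I=f(p)\,w(p)w(p)^T,$$
where the scalar $f$ and the vector $w$ are real homogeneous polynomials. Counting degrees, either $w$ is constant, or we may take $w=Ap$ and $f=\pm1$.

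Extend everything polynomially to complex vectors. For $z=a+ib$ with $a,b$ real,
$$z^T\Gamma_c(\bar z)z=c[aa^T+bb^T].\tag{11}$$
If $a,b$ are orthonormal, then $z^Tz=0$, and therefore
$$f(\bar z)\bigl(z^Tw(\bar z)\bigr)^2>0.\tag{12}$$
A constant $w$ is excluded by choosing $a,b\perp w$. So $w=Ap$ and $f=\pm1$.

The imaginary part of $z^TA\bar z$ is $b^T(A-A^T)a$. It vanishes when $a$ lies in the kernel of the $3\times3$ skew matrix $A-A^T$, so (12) forces $f=1$. Then (12) forces this imaginary part to vanish for all orthonormal pairs. Hence $A$ is symmetric.

The expression $c[p\odot q]=m(p)|q|^2+(q^TAp)^2$ is symmetric in $p$ and $q$. So $m(p)=\mu|p|^2$, and $\mu>0$ because $m(p)$ is an eigenvalue of $\Gamma_c(p)$.

Finally, $\Gamma_c$ determines $c$. Indeed, (11) determines the bilinear form of $c$ on all pairs $(aa^T,bb^T)$, and the matrices $aa^T$ span the symmetric matrices. So $c$ has the stated form. ∎
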